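# Escape threshold of a harmonically forced particle in a weakly nonlinear potential well: exponentially accurate theory of the sharp minimum

Claude

*Autonomous unpublished manuscript*

The forcing amplitude needed to expel a particle from a potential well has a sharp minimum near the natural frequency. Existing explanations rely on formal first-order averaging in particular wells. This paper treats the exact equation of motion, over infinite time, for a truncated parabolic well with a weak polynomial perturbation of any degree. The limiting threshold is the uniform norm of an explicit polynomial, and its minimum is always a corner. Apart from finitely many values of the detuning, the exact threshold is shown to be exponentially close to a curve made of finitely many smooth branches. Their first correction, which contains the forcing phase, is found in closed form. The dip is also proved to be the global minimum over all forcing frequencies.

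## 1. Introduction

Escape under harmonic forcing serves as a model of ship capsize, of dynamic pull-in in MEMS, and of other transient failures [1, 2]. In such systems, the critical amplitude plotted against the frequency has a sharp dip. Paper [3] attributed the dip to competition between two mechanisms on the 1:1 resonance manifold (RM). Both concern the slow-flow orbit that starts from rest, known as the limiting phase trajectory (LPT) [4].

Gendelman and Karmi [5] made this picture explicit for the truncated well $q^2/2-\varepsilon\alpha q^4/4$. In their Scenario I the LPT touches the edge of the well, and in Scenario II it passes through a saddle of the RM. The two branches meet at

$$\Omega=1-\tfrac{9}{64}\varepsilon\alpha,\qquad F=\tfrac{3}{64}\varepsilon\alpha. \tag{1}$$

Later works added a cubic term and weak damping [6], general initial conditions and truncation levels [7], and general quartic potentials [8]. All of them retain only the leading resonant terms and check the outcome numerically.

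This approach leaves three questions open. First, classical averaging controls times of order $1/\varepsilon$, whereas absence of escape is a statement about all times. Slow leakage is in fact seen at larger amplitudes [7]. Second, the accuracy of (1) is unknown, and the simulations in [5] show a visible offset on one branch. Third, the universality of the dip, conjectured in [5], has been examined only model by model. We are not aware of a rigorous asymptotic determination of this threshold in a nonlinear well.

We answer these questions for undamped weakly nonlinear wells. The tools are classical. Exponentially accurate averaging, and its combination with invariant curves near separatrices, are due to Neishtadt [9]. Confinement of a forced oscillator by Moser's invariant curves [10] goes back to Morris [11]. The work here lies in verifying the twist condition for every admissible well, in proving escape just above the threshold, and in computing the threshold itself.

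Section 2 gives a minimax formula for the threshold on the RM. Section 3 passes to the exact dynamics and contains the main result, Theorem 2. Section 4 locates the global minimum and refines (1). Conclusions follow, and the technical derivations are collected in the Appendix.

## 2. Escape threshold on the resonance manifold

*2.1 Description of the model.*

Inside the well the particle obeys

$$\ddot q+q+\varepsilon W'(q)=F\sin(\Omega\tau+\Psi),\qquad q(0)=\dot q(0)=0. \tag{2}$$

Here $W=O(q^3)$ is any real polynomial that is not odd. As in [5], the well is truncated where $q^2/2+\varepsilon W=1/2$. Its edges are

$$q_\pm=\pm\big(1-\varepsilon W(\pm1)\big)+O(\varepsilon^2).$$

We use the first-hitting criterion [5, 8]: the particle *escapes* if it reaches $q_-$ or $q_+$ at some finite time. The threshold $F_{tr}(\Omega,\Psi)$ is the infimum of the amplitudes $F\ge0$ that cause escape. Near the main resonance we write $F=\varepsilon f$, $\Omega=1+\varepsilon\sigma$ and $f_{tr}=F_{tr}/\varepsilon$.

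Put $t=\Omega\tau+t_0$ with $t_0=\Psi-\pi/2$, and

$$q=x\cos t+y\sin t,\qquad \dot q=-x\sin t+y\cos t,\qquad z=(x,y)=(a\cos\vartheta,a\sin\vartheta).$$

Then (2) is exactly equivalent to

$$\frac{dx}{dt}=\mu H_y,\qquad \frac{dy}{dt}=-\mu H_x,\qquad H=W(q)-\frac{\sigma a^2}{2}-fq\cos t,\qquad \mu=\frac{\varepsilon}{\Omega}. \tag{3}$$

We call $\mu t$ the slow time.

*2.2 Averaging-based analysis.*

Let angular brackets denote the mean over $t$, and define

$$w(a)=\langle W(a\cos t)\rangle,\qquad v(a)=\langle W(a\cos t)^2\rangle-w(a)^2,\qquad P(a)=\frac{2w(a)}{a}-\sigma a. \tag{4}$$

The polynomial $P$ is odd and has degree at least three. The averaged Hamiltonian is

$$K_0=\langle H\rangle=\frac a2\big(P(a)-f\cos\vartheta\big). \tag{5}$$

On the LPT one has $f\cos\vartheta=P(a)$, and $a$ changes at the rate $\pm\frac12\sqrt{f^2-P^2}$ in slow time. The LPT therefore crosses $a=1$ if $f>|P|$ throughout $[0,1]$. If instead $|P(a)|>f$ for some $a<1$, then $K_0$ has no zero on the circle of that radius, and the LPT is blocked. The threshold on the RM is thus

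$$\Phi(\sigma)=\max_{0\le a\le1}\left|\frac{2w(a)}{a}-\sigma a\right|. \tag{6}$$

We call the maximizers in (6) *active points*. An active endpoint $a=1$ describes tangency to the edge, as in Scenario I. An interior active point describes a saddle, as in Scenario II.

Minimizing (6) over $\sigma$ is a problem of Chebyshev approximation. The classical alternation argument gives the following statement, which applies to (6) with $u=2w/a$ and $g=a$.

**Proposition 1.** *Let $u,g$ be continuous on $[0,1]$, with $u(0)=g(0)=0$, $g>0$ on $(0,1]$, and $u/g$ not constant. Then $\Phi(\sigma)=\max|u-\sigma g|$ is convex and has a unique minimum point $\sigma_*$, with value $f_*>0$. There are points $a_\pm>0$ at which $u-\sigma_*g=\pm f_*$, and*

$$\Phi(\sigma)\ge f_*+\max\{g(a_-)(\sigma-\sigma_*),\ g(a_+)(\sigma_*-\sigma)\}. \tag{7}$$

*In particular, the minimum is a corner. Moreover, $\sigma_*<0$ if and only if $\max(-u)>\max u$.*

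*Proof.* Convexity is clear, since $\Phi$ is a maximum of affine functions. Write $\Phi=\max(\Phi_+,\Phi_-)$, where $\Phi_\pm=\max[\pm(u-\sigma g)]$. The function $\Phi_+$ is nonincreasing, $\Phi_-$ is nondecreasing, and their difference runs from $+\infty$ to $-\infty$. So they coincide at some $\sigma_*$. The common value $f_*$ is positive because $u/g$ is not constant.

Let $a_\pm$ be the corresponding maximizers. Evaluating $|u-\sigma g|$ at these two points gives (7), and hence uniqueness. Finally, $\sigma_*<0$ gives $\Phi_-(0)>f_*\ge\Phi_+(0)$, while $\sigma_*\ge0$ gives $\Phi_-(0)\le f_*\le\Phi_+(0)$. ∎

For $W=-\alpha q^4/4$ and $\sigma=-9\alpha/64$, one finds $P=-\frac{3\alpha}{64}(4a^3-3a)$. This is a multiple of the third Chebyshev polynomial, with active points $1/2$ and $1$. Formula (1) is therefore the simplest case of alternation.

Proposition 1 also covers the isolated resonance approximation [3, 5] for any non-isochronous well with a nondegenerate bottom, truncated below its barrier. There the LPT is given by $H_0(J)-\Omega J=\frac F2A(J)\cos\vartheta$. Here $J$ is the action, $H_0$ is the energy, and $A$ is the first harmonic of the free motion. This motion is monotone between its turning points, so $A>0$.

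Take $u=2H_0/A$ and $g=2J/A$, with $\Omega$ in place of $\sigma$. The minimum is again a corner. It satisfies $\Omega_*<u(a_+)/g(a_+)\le\sup H_0/J$, so in a softening well it lies below the natural frequency. This proves the conjecture of [5] within that approximation. The rest of the paper concerns the exact equation (2).

## 3. Escape in the exact system in conditions of main resonance

*3.1 Normal form and invariant curves.*

Below, $c$ and $C$ are positive constants independent of $\varepsilon$ and $\Psi$. Estimates $O(\cdot)$ for functions of the phase variables and of $(\sigma,f)$ hold together with any fixed number of derivatives. We use two known theorems.

**Neishtadt's theorem** [9]. *Consider a $2\pi$-periodic Hamiltonian $\mu H$, real-analytic in a complex neighborhood of the disc $a\le2$ and of a compact set of parameters. For small $\mu$ there is a real-analytic, periodic, symplectic change $z=X(\zeta,t)=\zeta+O(\mu)$ that brings it to the form*

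$$\mu\big(K(\zeta)+O(\Delta)\big),\qquad K=\langle H\rangle+O(\mu),\qquad \Delta=e^{-c_0/\varepsilon}, \tag{8}$$

*where $c_0>0$ and, in our setting, $\mu\sim\varepsilon$.*

The change is a composition of ordinary averaging steps. For each fixed $m$, all the steps after the $m$-th together alter $X$ and $K$ by $O(\mu^m)$. Hence $X$ and $K$ have the usual averaging series as asymptotic expansions.

**Moser's small twist theorem** ([10]; see also [12]). *There are an integer $\ell$ and a number $\epsilon_0>0$ with the following property. Let a map of $(\mathbb R/\mathbb Z)\times[0,1]$ have the form*

$$\theta\mapsto\theta+\beta+\gamma(Y+G_1),\qquad Y\mapsto Y+\gamma G_2, \tag{9}$$

*where $\beta\in\mathbb R$, $0<\gamma\le1$ and $\|G_1\|_{C^\ell}+\|G_2\|_{C^\ell}<\epsilon_0$. If every closed curve going around the annulus meets its image, then the map has an invariant curve going around the annulus.*

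Let $\zeta_0=O(\varepsilon)$ be the initial point, so that $X(\zeta_0,t_0)=0$. We normalize $K$ by $K(\zeta_0)=0$. The flow of $\mu K$ is called the *model flow*. The exact period map $\Pi$, from $t_0$ to $t_0+2\pi$, differs from the model one by $O(\Delta)$.

On a family of closed regular level curves $K=E$, let $T(E)$ be the period in slow time. Let $\theta$ be the slow time measured from a transversal, divided by $T$. In the chart $(\theta,E)$ the model period map is a rotation by $\nu(E)=2\pi\mu/T(E)$.

Put $\delta=\Delta^\kappa$, where $\kappa>0$ is small and will be fixed last. The letter $b$ denotes exponents that do not depend on $\kappa$ or $\varepsilon$. A quantity is *tame* if it is at most $\delta^{-b}$. The product of $\Delta$ and a tame quantity is smaller than any prescribed power of $\delta$ once $\kappa$ is small enough.

**Lemma 1.** *Let closed regular level curves of $K$, with $E$ in an interval of length $\delta^2$, fill an annulus that surrounds $\zeta_0$. Suppose that $T$, $1/T$, the chart and its inverse are tame, with $\ell+2$ derivatives. Suppose also that $|d^kT/dE^k|\ge c$ for a fixed $k\ge1$. Then, for small $\kappa$ and $\varepsilon$, the exact solution stays for all time within $O(\Delta)$ of the disc bounded by the outer curve of the annulus.*

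*Proof.* By the mean value theorem for divided differences, the middle third of the interval contains a point $E_*$ with $|T'(E_*)|\ge c\delta^{2(k-1)}$. Since $\mu\ge\delta$, there is $b\ge1$ such that $|\nu'(E_*)|\ge\delta^b$ and the derivatives of $\nu$ are at most $\delta^{-b}$. We also choose $b$ so that, in the chart, $\Pi$ is within $\Delta\delta^{-b}$ of the rotation in the $C^\ell$ norm.

Put $E=E_*+hY$, with $h=\delta^{3b}$ and $\gamma=h|\nu'(E_*)|$. Reversing $\theta$ if necessary, we obtain (9) with

$$G_{1},G_2=O(\delta^b)+O(\Delta\delta^{-8b}).$$

The map $\Pi$ preserves area on the whole disc, so a curve going around the annulus meets its image. Moser's theorem gives an invariant curve. Its interior is invariant and contains $\zeta_0$. During each period the exact solution is $O(\Delta)$-close to a model orbit, and model orbits do not cross level curves of $K$. ∎

*3.2 The threshold in the leading order.*

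**Theorem 1.** *Fix $L>\eta>0$. For all small $\varepsilon$, all $|\sigma|\le L$ and all $\Psi$:*

- *the particle never escapes if $0\le f\le\Phi(\sigma)-\eta$;*
- *it escapes in time $O(1/\varepsilon)$ if $\Phi(\sigma)+\eta\le f\le\Phi(\sigma)+L$.*

*Hence $f_{tr}\to\Phi$ as $\varepsilon\to0$, uniformly for bounded $\sigma$.*

*Proof.* In the second case the LPT reaches a fixed radius greater than $1$ in bounded slow time. By (8) and Gronwall's inequality, the exact solution follows it with error $O(\varepsilon)$. It then hits an edge within one more period.

In the first case, by compactness, it suffices to treat a neighborhood of one pair $(\sigma,f)$ with $f<\Phi(\sigma)$. There are a sign $s$ and a circle of radius less than $1$ on which $sK_0>0$. Let $E>0$ be a small regular value of $sK_0$. The component of $\{sK_0<E\}$ containing the origin lies inside this circle. Its outer boundary is a closed regular level curve that surrounds the origin.

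By Lemma A1 of the Appendix, a slight change of $E$ ensures $dT/dE\ne0$. These properties persist for $K$ and for nearby $(\sigma,f)$. Lemma 1 now keeps the solution at a fixed distance from both edges. ∎

*3.3 The threshold with exponential accuracy.*

Call $\sigma_0$ *regular* if $P''\neq0$ at every interior active point, and $P'(1)\ne0$ when $a=1$ is active. The polynomial $P''$ is nonzero and independent of $\sigma$. Each of its zeros is a critical point of $P$ for just one $\sigma$, and the same holds for $a=1$. Thus all but finitely many detunings are regular.

Fix a regular $\sigma_0$. Let $f_0=\Phi(\sigma_0)$, let $a_1<\dots<a_n$ be the active points, and let $s_j=\operatorname{sign}P(a_j)$. Choose $\rho>0$ so small that, at $(\sigma_0,f_0)$:

- $|P|<f_0/2$ and $\nabla K_0\neq0$ for $a\le2\rho$;
- $|P|\ne f_0$ on $(1,1+2\rho]$.

We work in a small neighborhood of $(\sigma_0,f_0)$. From now on, $(a,\vartheta)$ are the polar coordinates of $\zeta$.

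The displacement is $q=Q(\zeta,t)=a\cos(t-\vartheta)+O(\varepsilon)$. For each edge define the envelope

$$r_\pm(\zeta)=\max_t\,Q(\zeta,t)/q_\pm. \tag{10}$$

For $a\ge\rho/2$ the maximum is unique and nondegenerate. So $r_\pm=a+O(\varepsilon)$ is smooth and can serve as a radial coordinate. By (5), $K$ has exactly two critical points on each curve $r_\pm=r$, both nondegenerate. For $s=\pm1$ we therefore obtain smooth functions

$$B_s^\pm(r)=\min_{r_\pm=r}sK=\frac r2\big(sP(r)-f\big)+O(\varepsilon). \tag{11}$$

Let $D_j^\pm$ be the maximum of $B^\pm_{s_j}$ over a small fixed neighborhood of $a_j$ in $(0,1]$. If $a_j=1$, regularity implies that the maximum is at $r=1$. If $a_j<1$, it is a nondegenerate interior maximum, and $s_jD_j^\pm$ is the value of $K$ at a saddle. We call these numbers the *saddle values*.

In both cases $D_j^\pm$ is smooth, and $\partial D_j^\pm/\partial f$ is close to $-a_j/2$. The equation $D_j^\pm=0$ thus defines a smooth branch $f=\Phi_j^\pm(\sigma,\Psi;\varepsilon)$. Put

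$$\Phi_\varepsilon=\min_\pm\ \max_j\ \Phi_j^\pm. \tag{12}$$

**Theorem 2.** *Let $\sigma_0$ be regular. There are positive constants $c_1,\eta,C$ such that the following holds, with $\delta=e^{-c_1/\varepsilon}$, for all $\sigma$ near $\sigma_0$, all $\Psi$ and all small $\varepsilon$.*

*(a) If $0\le f\le\Phi_\varepsilon-\delta$, the particle never escapes.*

*(b) The values $f\in[\Phi_\varepsilon+\delta,\Phi_\varepsilon+\eta]$ that do not cause escape form a set of measure at most $\delta$. All of them lie below $\Phi_\varepsilon+C\varepsilon^2$. If $a=1$ is not active, there are none.*

*(c) Each branch has an asymptotic power series in $\varepsilon$, which begins with*

$$\Phi_j^\pm=|P|+\frac{\varepsilon s_j}{a}\left[-\frac{v'}{a}+\frac{Pw'}{2}+\frac{P^2}{4}\cos2\Psi-P'\Big(w+\frac P4\Big)\right]+O(\varepsilon^2). \tag{13}$$

*Here the functions (4) are evaluated at the local maximum point of $|P|$ on $[0,1]$ near $a_j$.*

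*In particular,*

$$|f_{tr}-\Phi_\varepsilon|\le2e^{-c_1/\varepsilon}. \tag{14}$$

*Proof of (a).* Amplitudes below a fixed neighborhood of $f_0$ are covered by Theorem 1. For the others, fix one of the two edges. By (12), $f\le\Phi_j^\pm-\delta$ for some $j$. Hence $s_jK\ge c\delta$ on a closed curve $\mathcal C=\{r_\pm=r\}$ with $r\le1$.

In the range $c\delta/4<s_jE<c\delta/2$, choose an interval of length $\delta^2$ at distance at least $\delta^2$ from the saddle values. For $E$ in this interval, take the outer boundary of the component of $\{s_jK<s_jE\}$ that contains $\zeta_0$. These curves fill an annulus around $\zeta_0$. The annulus lies inside $\mathcal C$, at a distance of order at least $\delta$ from it.

Lemma A2 supplies the hypotheses of Lemma 1. Since $\Delta\ll\delta$, the solution remains inside $\mathcal C$ forever, and so $q/q_\pm<1$. The same argument applies to the other edge.

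*Proof of (b).* Take the edge that realizes the minimum in (12), and omit the superscript $\pm$. Put $d=f-\Phi_\varepsilon\ge\delta$. Then

$$B_s(r)\le-cd\qquad\text{for }s=\pm1,\quad \rho\le r\le1. \tag{15}$$

Near an active point with $s=s_j$, this follows from the definition of $\Phi_j$. Elsewhere it follows from (11). In particular, the saddle values are at distance at least $c\delta$ from zero.

By (15), $K$ has exactly two simple zeros on each of the curves $r=\text{const}$. Therefore $r$ increases along the model orbit of $\zeta_0$, once this orbit has left the disc $r\le\rho$. Since $\partial_rB_s$ is bounded, the orbit reaches $r=1+cd$. There are two cases.

- If $a=1$ is not active, the orbit goes on to $r=1+\rho$.
- If $a=1$ is active, then $B_{s_n}(1+\rho)>0$. The orbit is then a closed regular curve $\Gamma$, on which the maximum of $r$ is $r_{\max}\ge1+cd$.

By Lemma A2, the first arrival at $r=1+\rho$ or $r=r_{\max}$ takes slow time $O(\log(1/\delta))$. By Gronwall's inequality, the exact solution is then within $\Delta\delta^{-b}$ of the model one.

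The maximizing phase in (10) drifts at the rate $O(\varepsilon)$. So every $t$-interval of length $4\pi$ contains an instant at which $Q/q_\pm=r$. In the first case this proves escape. In the second case $d^2r/dt^2=O(\varepsilon^2)$, so $r\ge r_{\max}-O(\varepsilon^2)$ throughout such an interval around the maximum. This proves escape for $d\ge C\varepsilon^2$.

It remains to estimate the measure in the second case. For small $d$ the fast phase may be wrong on the first lap, so we follow many laps.

Choose a point of $\Gamma$ with $r=r_{\max}$, and its maximizing phase $t_m\in[t_0,t_0+2\pi)$. Let $\zeta_1\in\Gamma$ be the point carried to it by the model flow in time $t_m-t_0$. If some iterate $\Pi^i\zeta_0$ comes within $\delta^2$ of $\zeta_1$, then $q/q_\pm\ge1+c\delta-C\delta^2>1$ during the next period.

By Lemma A2, $|d^kT/df^k|\ge c$ for a fixed $k$, where $T$ is the period of $\Gamma$. Put $N=\lceil\delta^{-8k-2}\rceil$. In the chart $(\theta,E)$, each step deviates from the rotation by at most $\Delta\delta^{-b}$, and $\nu'$ is tame. Summing the errors gives

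$$\Pi^i\zeta_0=(\theta_0+i\nu,\,0)+\text{an error of at most }N^2\Delta\delta^{-b},\qquad 0\le i\le N.$$

For small $\kappa$, escape therefore occurs whenever the points $i\nu$, $0\le i\le N$, are $\delta^3$-dense modulo $1$.

By Dirichlet's theorem there is a reduced fraction $l/m$ with $m\le N$ and $|\nu-l/m|\le1/(mN)$. The first $m$ points are then $2/m$-dense. So failure requires $|\nu-l/m|\le1/N$ for one of the $O(\delta^{-6})$ fractions in $[0,1]$ with $m\le2\delta^{-3}$.

Since $\nu\ge\delta$, each such inequality confines $T$ to an interval of length $1/(N\delta^2)\le\delta^{8k}$. We now use the sublevel estimate [13]: if $|T^{(k)}|\ge c$ on an interval, then the preimage of an interval of length $\lambda$ has measure at most $C\lambda^{1/k}$. The exceptional amplitudes thus have total measure $O(\delta^{-6}\delta^8)\le\delta$.

Only finitely many smallness conditions on $\kappa$ have been used. We fix $\kappa$ accordingly and put $c_1=\kappa c_0$.

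*Proof of (c).* The branches are obtained from $K$ and $X$ by the implicit function theorem at nondegenerate points. They therefore inherit asymptotic series. The coefficient in (13) is computed in the Appendix. Finally, (14) follows from (a) and (b). ∎

At interior points $P'=0$, so the last term in (13) matters only at the edge. Formally setting $W=0$ in (13) gives $|\sigma|+\frac12\varepsilon\sigma|\sigma|\sin^2\Psi$. This agrees with the exact solution for the parabolic well, Equation (17) of [5].

## 4. Global minimum and benchmark models

*4.1 Frequencies outside the resonance zone.*

The following estimate is uniform as $\Omega\to0$, as $\Omega\to\infty$, and across all secondary resonances.

**Theorem 3.** *For every $M>0$ there is $L$ such that, for all small $\varepsilon$, the particle never escapes if $0\le F\le M\varepsilon$, $\Omega>0$ and $|\Omega-1|\ge L\varepsilon$.*

*Proof.* Put $q=\xi+\lambda\cos t$ with $\lambda=F/(1-\Omega^2)$. Then $|\lambda|(1+\Omega)\le M/L$, and

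$$\ddot\xi+\xi+\varepsilon W'(\xi+\lambda\cos t)=0,\qquad|\xi(0)|,\ |\dot\xi(0)|\le M/L.$$

The Hamiltonian differs from that of the free oscillator by $O(\varepsilon\lambda)$. Let $(I,\theta)$ be the action-angle variables of the free oscillator. Its frequency is $\omega=1+\varepsilon w'(a)/a+O(\varepsilon^2)$, where $I=a^2/2$. Choose $a\in(1/4,1/2)$ with $(w'/a)'\ne0$, and consider a strip of width $h$ around the corresponding action.

For $\Omega\ge1$, the period map is

$$\theta\mapsto\theta+2\pi\omega(I)/\Omega+O(\varepsilon\lambda/\Omega),\qquad I\mapsto I+O(\varepsilon\lambda/\Omega).$$

For $\Omega<1$, take $\theta$ as the independent variable. Use as coordinates $t$ and the value $\mathcal E$ of the full Hamiltonian. Since $d\mathcal E/d\tau=O(\Omega\varepsilon\lambda)$, the return map after one turn of $\theta$ is

$$t\mapsto t+2\pi\Omega/\omega(\mathcal E)+O(\Omega\varepsilon\lambda),\qquad\mathcal E\mapsto\mathcal E+O(\Omega\varepsilon\lambda).$$

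Both maps preserve the Poincaré–Cartan integral, so they have the intersection property. After rescaling, both have the form (9), with $\gamma$ of order $\varepsilon h\min(\Omega,1/\Omega)$ and

$$G_1,G_2=O(h)+O(\lambda/h^2).$$

Choose $h$ small and then $L$ large. The resulting invariant curve generates an invariant torus in the space $(\xi,\dot\xi,t)$, which encloses the initial point. Hence $|q|<3/4$ for all time. ∎

Take $M=f_*+1$ and combine this with Theorem 1 and inequality (7). We obtain

$$F_{\min}:=\inf_{\Omega>0}F_{tr}(\Omega,\Psi)=\varepsilon\big(f_*+o(1)\big). \tag{16}$$

This value is approached only at $\Omega=1+\varepsilon(\sigma_*+o(1))$. If $\sigma_*$ is regular, then $F_{\min}$ equals the minimum of $\varepsilon\Phi_\varepsilon$ near $\sigma_*$, up to an exponentially small error.

*4.2 The softening quartic well.*

For $W=-\alpha q^4/4$ with $\alpha>0$, one has $w=-3\alpha a^4/32$ and $v=17\alpha^2a^8/2048$. The only detuning that is not regular is $\sigma=-9\alpha/16$. The Hamiltonian (3) is now $\pi$-periodic in $t$. The averaging steps preserve this property, so the two edges give the same branches.

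Write $S=\sin^2\Psi$. With error $O(\varepsilon^2)$, Equation (13) gives

$$f_{tr}=\begin{cases}
f_1+\varepsilon\left(\dfrac{13\alpha^2}{128}+\dfrac{f_1^2S}{2}\right),& f_1=\sigma+\dfrac{3\alpha}{16},&\sigma>-\dfrac{9\alpha}{64};\\[3mm]
\dfrac{3\alpha a^3}{8}-\varepsilon\,\dfrac{(13+9S)\alpha^2a^5}{128},& a=\dfrac43\sqrt{-\dfrac\sigma\alpha},&-\dfrac{9\alpha}{16}<\sigma<-\dfrac{9\alpha}{64};\\[3mm]
f_3-\varepsilon\left(\dfrac{13\alpha^2}{128}+\dfrac{f_3^2S}{2}\right),& f_3=-\sigma-\dfrac{3\alpha}{16},&\sigma<-\dfrac{9\alpha}{16}.
\end{cases} \tag{17}$$

The leading terms of the first two lines are the formulas of [5]. The third line describes the mechanism called "saddle maximum" in [7].

Near $\sigma_*=-9\alpha/64$, the function $\Phi_\varepsilon$ is the larger of two smooth branches, with slopes close to $1$ and $-1/2$. By (14), *the dip of the exact threshold is a corner down to exponentially small scales*. Intersecting the two branches and using Section 4.1, we find

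$$\begin{aligned}
\Omega_*&=1-\frac{9}{64}\varepsilon\alpha-\frac{286+9\sin^2\Psi}{4096}(\varepsilon\alpha)^2+O(\varepsilon^3),\\
F_{\min}&=\frac{3}{64}\varepsilon\alpha+\frac{260-9\sin^2\Psi}{8192}(\varepsilon\alpha)^2+O(\varepsilon^3).
\end{aligned} \tag{18}$$

Formula (17) can be compared with the simulations published in [5] for $\varepsilon=0.05$ and $\alpha=1$.

| $\sigma$ | No escape / escape in [5] | Leading order | Equation (17), $\Psi=0$ |
|---|---|---|---|
| $-0.1$ | $0.090$ / $0.093$ (Figure 8) | $0.0875$ | $0.0926$ |
| $-0.2$ | $0.079$ / $0.080$ (Figure 9) | $0.0795$ | $0.0791$ |

The captions of these figures do not give the phase, so we have taken the value $\Psi=0$ used in Figure 10 of [5]. In the first row the leading-order prediction falls outside the observed bracket. The corrected one falls inside it for every $\Psi$.

*4.3 Wells with stronger asymmetry.*

An odd perturbation affects the dip at leading order when its size is $\sqrt\varepsilon$ [6]. Consider therefore the potential $q^2/2+\sqrt\varepsilon V+\varepsilon W$, where $V=O(q^3)$ is an odd polynomial and $W=O(q^3)$ is any polynomial.

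Since $V$ has zero mean, one time-independent symplectic averaging step removes it from the free Hamiltonian. This step fixes the origin and is $O(\sqrt\varepsilon)$-close to the identity. The new term of order $\varepsilon$ has mean

$$w_{\rm eff}=w-\frac{v_V'}{2a},\qquad v_V=\langle V(a\cos t)^2\rangle,$$

by the computation leading to (A3), with $f=0$.

We again obtain a system $\mu H$, now analytic in the extra parameter $\sqrt\varepsilon$. Its mean is $K_0+O(\sqrt\varepsilon)$, with $w_{\rm eff}$ in place of $w$. Also $Q=a\cos(t-\vartheta)+O(\sqrt\varepsilon)$ and $q_\pm=\pm1+O(\sqrt\varepsilon)$. The proofs of Theorems 1 and 2(a,b) use only that these errors tend to zero. Both results therefore hold whenever $w_{\rm eff}\not\equiv0$.

For $V=-\beta q^3/3$ and $W=-\alpha q^4/4$, we get $w_{\rm eff}=-(9\alpha+10\beta^2)a^4/96$. This justifies the undamped threshold derived formally in [6].

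## 5. Conclusions

For weakly nonlinear polynomial wells, the sharp dip belongs to the exact infinite-time dynamics. Its limiting shape is given by the minimax formula (6), and its sharpness follows from Chebyshev alternation. At regular detunings, chaotic layers and secondary resonances displace the threshold from the piecewise smooth curve (12) by an exponentially small amount only. No other frequency produces escape at a smaller amplitude. The forcing phase, which is absent from the leading-order theory, enters at the next order through the explicit term in (13).

Several limitations remain. The theorems are asymptotic, and no numerical bound on the admissible $\varepsilon$ is given. At the finitely many degenerate detunings only the leading order is established. For strongly nonlinear wells, such as the complete $\varphi^4$ model, sharpness is proved only within the isolated resonance approximation. Damping is not treated. Neither are the secondary dips, which by Theorem 3 require forcing much larger than $\varepsilon$.

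## 6. Appendix

*6.1 Periods of the slow flow.*

**Lemma A1.** *The period of a closed regular level curve of $K_0$ is not locally constant as a function of $E$. If $f>0$ and the LPT is a closed regular curve, its period is not locally constant as a function of $f$.*

*Proof.* The period is analytic along both families. It is therefore enough to continue each family until $T\to0$ or $T\to\infty$.

Continue the level curves outward as far as possible. Suppose first that their union is bounded. Its outer boundary then contains an equilibrium, since otherwise the family could be continued. The curves approach this equilibrium and their diameters stay bounded below, so $T\to\infty$.

If the union is unbounded, then $|E|\to\infty$ and the entire curve recedes to infinity. The angular velocity has modulus $|w'(a)/a-\sigma|+O(1/a)$, which tends to infinity. So $T\to0$.

For the LPT, let $a_f$ be the first positive root of $|P|=f$. Then

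$$T=4\int_0^{a_f}\frac{da}{\sqrt{f^2-P(a)^2}}. \tag{A1}$$

Increase $f$. If the root becomes multiple at a finite $f$, then $T\to\infty$ by Fatou's lemma. Otherwise the family continues to $f=\infty$. The substitution $a=a_f\tilde a$ then gives $T=O(a_f/f)$, which tends to zero because $\deg P\ge3$. ∎

**Lemma A2.** *In the setting of Section 3.3, let $(\sigma,f,E,\varepsilon)$ be close to $(\sigma_0,f_0,0,0)$. Let $E$ be at distance at least $\delta^2$ from the saddle values. Then the level $K=E$ is regular in the disc $a\le1+2\rho$, and each of its arcs there is traversed in slow time $O(\log(1/\delta))$.*

*For a closed component, $T$, $1/T$, the chart $(\theta,E)$ and its inverse are tame, with any fixed number of derivatives. Moreover, there are fixed integers $k,k'\ge1$ such that $|\partial_E^kT|\ge c$ and $|\partial_f^{k'}T|\ge c$.*

*Proof.* At $(\sigma_0,f_0)$, the zero set $Z$ of $K_0$ in this disc consists of the two arcs $\vartheta=\pm\arccos(P(a)/f_0)$, which are joined at the origin. So $Z$ is connected. Its singular points correspond exactly to the interior active points. There the Hessian in $(a,\vartheta)$ is $\frac{a_j}{2}\operatorname{diag}(P'',s_jf_0)$. Since $s_jP''<0$, these points are nondegenerate saddles.

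If there are no saddles, then $a=1$ is active and $Z$ is a closed regular curve. By Lemma A1, some derivative of its period in $E$ is nonzero, and so is some derivative in $f$. All the claims then follow by continuity.

Otherwise, surround the saddles by small fixed boxes. In each box use Morse coordinates, depending smoothly on the parameters, in which $K=K_j+\xi_1\xi_2$ and $|\xi_1|,|\xi_2|\le\varrho$. Here $K_j$ is the saddle value. Let $\varpi>0$ be the density of the area form in these coordinates, and put $e=E-K_j$. After reflections of the axes we may take $e>0$. One passage through the box takes the time

$$T_j=\int_{e/\varrho}^{\varrho}\varpi(\xi,e/\xi)\,\frac{d\xi}{\xi}. \tag{A2}$$

Write $\varpi=\varpi(0)+\xi_1\varpi_1+\xi_2\varpi_2$. The constant term contributes $\varpi(0)\log(\varrho^2/e)$. The second term contributes $\int_{e/\varrho}^\varrho\varpi_1(\xi,e/\xi)\,d\xi$. This integral is bounded, and its first two derivatives in $e$ are $O(|\log e|)$ and $O(1/e)$. The third term is symmetric to the second. Hence

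$$T_j=O(|\log e|),\qquad\partial_eT_j=O(1/e),\qquad\partial_e^2T_j=\varpi(0)/e^2+O(1/e).$$

The first two bounds also hold for derivatives with respect to $f$ at fixed $e$. Outside the boxes, the level consists of a bounded number of regular arcs. Their transit times are bounded, together with their derivatives. This proves the logarithmic bound.

Because $Z$ is connected, every closed component passes through at least one box. Also $|\partial_Ee|=1$, and $|\partial_fe|$ is close to $a_j/2$. Thus every passage contributes a term at least $c/e^2$ to each of $\partial_E^2T$ and $\partial_f^2T$. All these terms are positive, and they dominate the remainders since every $e$ is small. So $k=k'=2$ works.

Finally, by Gronwall's inequality, the derivatives of the flow over slow time $O(\log(1/\delta))$ are tame. So are those of $T$, which is the return time to a transversal chosen outside the boxes. Hence the chart is tame. Its Jacobian has modulus $T\ge c$, so the inverse is tame as well. ∎

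*6.2 Derivation of the correction (13).*

Write $H=K_0+R$, where

$$R=R_W-\frac{fa}{2}\cos(2t-\vartheta),\qquad R_W=W\big(a\cos(t-\vartheta)\big)-w(a).$$

Let $\chi$ be the zero-mean primitive of $R$ in $t$. With $I=a^2/2$, the Poisson bracket is $\{R,\chi\}=R_I\chi_\vartheta-R_\vartheta\chi_I$. The first averaging step is $z=\zeta+\mu\{\zeta,\chi\}+O(\mu^2)$. It gives $K=K_0+\mu K_1+\text{const}+O(\mu^2)$, where

$$K_1=\tfrac12\langle\{R,\chi\}\rangle=\langle R_I\chi_\vartheta\rangle,\qquad\chi_\vartheta=-R_W+\frac{fa}{4}\cos(2t-\vartheta).$$

The second expression for $K_1$ follows from integration by parts in $t$. Put $\varphi=t-\vartheta$. Another integration by parts gives

$$\langle W'\cos\varphi\cos2\varphi\rangle+\frac2a\langle W\cos2\varphi\rangle=\langle W'\cos\varphi\rangle=w'.$$

Consequently,

$$K_1=-\frac{v'}{2a}+\frac f4w'\cos\vartheta-\frac{f^2}{16}. \tag{A3}$$

The linear part of $\chi$ at the origin is $-\frac f4(x\sin2t-y\cos2t)$. So the $x$-coordinate of $\zeta_0$ is $\frac14\mu f\cos2\Psi+O(\mu^2)$. The normalization $K(\zeta_0)=0$ then yields

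$$K=K_0+\varepsilon\left[-\frac{v'}{2a}+\frac f4w'\cos\vartheta+\frac{f^2}{8}\cos2\Psi\right]+O(\varepsilon^2). \tag{A4}$$

The amplitude of $z$ is $a+\mu\chi_\vartheta/a+O(\mu^2)$. To first order, the maximum in (10) is found by putting $t=\vartheta$ or $t=\vartheta+\pi$. At these phases $\chi_\vartheta=w(a)-W(\pm a)+\frac{fa}{4}\cos\vartheta$. The term $W(\pm1)$ cancels against the shift of $q_\pm$. For both edges, the curve $r_\pm=1$ is therefore

$$a=1-\varepsilon\left[w(1)+\frac f4\cos\vartheta\right]+O(\varepsilon^2). \tag{A5}$$

At the unperturbed extremal point we have $\cos\vartheta=s_j$, $f\cos\vartheta=P$, $\partial_\vartheta K_0=0$ and $\partial_aK_0=aP'/2$. At a saddle $P'=0$, so its displacement does not contribute to first order. At the edge the displacement is given by (A5). In both cases, the equation $D_j^\pm=0$ becomes

$$\frac a2\big(|P|-f\big)+\varepsilon s_j\left[-\frac{v'}{2a}+\frac{Pw'}{4}+\frac{P^2}{8}\cos2\Psi-\frac{P'}{2}\Big(w+\frac P4\Big)\right]=O(\varepsilon^2).$$

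Solving for $f$ gives (13).
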